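# The best rank-one approximation ratio in high order, and a problem of Aubrun and Szarek

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every pure state of $d$ qubits has squared overlap at least $(d+1)/(e2^d)$ with some product state. This answers Problem 8.27 of Aubrun and Szarek in the negative. It also shows that the maximal geometric entanglement of $d$ qubits is $d-\log_2d-O(\log\log d)$. More generally, we determine the best rank-one approximation ratio of every space of complex general, symmetric or partially symmetric tensors of order $d$, up to a factor $O(\sqrt{\log d})$. For real general and real symmetric tensors on $\mathbb R^n$ we determine the ratio up to a factor $O(\sqrt{n\log n})$, independently of the order. Our lower bound for real symmetric tensors is attained exactly by binary Chebyshev forms and by harmonic isoparametric polynomials. We also prove a dimension-free stability version of Hurwitz's $1,2,4,8$ theorem.

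## 1. Introduction

Let $T$ be a real or complex tensor of order $d$. Write $\|T\|_F$ for its Frobenius norm and
$$\|T\|=\max_{|x_1|=\dots=|x_d|=1}|\langle x_1\otimes\dots\otimes x_d,T\rangle|$$
for its spectral norm. Inner products are linear in the first argument. The *best rank-one approximation ratio* of a tensor space $V$, introduced by Qi [Qi], is
$$\mathcal A(V)=\min_{0\ne T\in V}\frac{\|T\|}{\|T\|_F}.$$

We identify a symmetric tensor with the form $p(x)=\langle x^{\otimes d},T\rangle$. Then $\|p\|_F$ is the Bombieri norm, and $\|p\|=\max_{|x|=1}|p(x)|$ by Banach's theorem [Ba].

Throughout, $C$ and $c$ are positive absolute constants, all dimensions are at least $2$, and
$$m=\min(n,d).$$

### 1.1 Previous results

For $\mathbb K=\mathbb R$ or $\mathbb C$ and $d\ge3$, the known general bounds are
$$1\ \le\ n^{d-1}\,\mathcal A\big((\mathbb K^n)^{\otimes d}\big)^2\ \le\ 100\,d\log d. \tag{1}$$
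The lower bound comes from looking at a single fibre. The upper bound comes from random tensors [CKP, LNSU], and this version is due to Kozhasov and Tonelli-Cueto [KT]. Over $\mathbb R$ the lower bound is attained exactly for $n=2,4,8$ [LNSU].

Aubrun and Szarek [AS, Problem 8.27] asked whether it is also sharp up to a constant for qubits:

> Is there a constant $C$ such that $\mathcal A((\mathbb C^2)^{\otimes d})^2\le C\,2^{-d}$ for all $d$?

The question is listed as open in the survey [WG]. As far as I know, the lower bound in (1) had been improved only by bounded factors.

For symmetric tensors, [KT] proves
$$\max\Big\{n^{1-d},\tbinom{n+d-1}{d}^{-1}\Big\}\le\mathcal A(\mathrm{Sym}^d\mathbb C^n)^2\le 100\,n\log d\,\tbinom{n+d-1}{d}^{-1}, \tag{2}$$
and, for fixed $n$,
$$c_n2^{-d}d^{\,1-n}\le\mathcal A(\mathrm{Sym}^d\mathbb R^n)^2\le C_n2^{-d}d^{\,1-n/2}\log d. \tag{3}$$
The polynomials of Ryll and Wojtaszczyk [RW] remove the factor $\log d$ from (2), and from (3) for even $n$, with a constant exponential in $n$. The bounded spherical harmonics of [HWZZ] remove it from (3) for every fixed $n\ge4$. Agrachev, Kozhasov and Uschmajew [AKU] found the exact real ratio for binary forms and for ternary cubics.

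### 1.2 New results

**Theorem 1 (complex tensors).** *Let $V=\bigotimes_{i=1}^k\mathrm{Sym}^{d_i}(\mathbb C^{n_i})$ have total order $d=\sum d_i\ge2$, and put $s=1+\sum(n_i-1)$. Then*
$$\frac{s}{e\dim V}\ \le\ \mathcal A(V)^2\ \le\ \frac{C\,s\log d}{\dim V}.$$
*For $V=\mathrm{Sym}^d\mathbb C^n$, the factor $\log d$ can be replaced by $\log m$.*

The lower bound is the main result of this paper. The upper bound with $\log d$ is the known random bound.

General tensors are the case $d_i=1$. There the theorem gains a factor of order $d$ over (1), for every $n$. So random complex tensors are extremal up to a factor $O(\sqrt{\log d})$.

The geometric entanglement of a unit vector $\psi$ is $E(\psi)=-\log_2\|\psi\|^2$.

**Corollary 2.** *The answer to the problem of Aubrun and Szarek is no. For $d\ge3$, the maximum $E_d$ of $E$ over all $d$-qubit pure states satisfies*
$$d-\log_2d-\log_2\log d-\log_2200\ \le\ E_d\ \le\ d-\log_2(d+1)+\log_2e .$$
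*The same bounds hold for the maximal relative entropy of entanglement of a mixed state of $d$ qubits.*

Real tensors behave differently.

**Theorem 3 (real tensors).** *Let $d\ge3$ and $\kappa(n,d)=n^{d-1}\mathcal A((\mathbb R^n)^{\otimes d})^2$.*

*(a) We have $\kappa(n,d)\le164\,n\log(5n)$ for all $d$. Hence, by (1), $\kappa(n,d)\le Cm\log m$.*

*(b) We have $\kappa(n,d)\ge1+c$ whenever $n\notin\{2,4,8\}$. Moreover $\kappa(n,d)>11/10$ whenever $n$ exceeds an absolute constant.*

Multiplying the arguments in a composition or Clifford algebra is a known idea (see [LNSU] and [AS, Chapter 8]). Taking a matrix entry of a product of Hurwitz–Radon matrices gives a bound exponential in $n$. The new point in (a) is the polynomial bound.

Part (b) says that Hurwitz's theorem is stable, uniformly in the dimension. For $n\times n\times n$ tensors with entries $\pm1$, Pellegrino and Raposo [PR] recently obtained a gap of order $(\log n)^{-4}$. Part (b) gives a constant gap for all real tensors.

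For symmetric tensors put
$$D_{d,n}=\frac{n(n+2)\cdots(n+2d-4)}{(d-1)!}.$$

**Theorem 4 (real symmetric tensors).** *For all $d\ge3$,*
$$1\ \le\ D_{d,n}\,\mathcal A(\mathrm{Sym}^d\mathbb R^n)^2\ \le\ Cm\log m .$$
*In particular, $\mathcal A(\mathrm{Sym}^d\mathbb R^n)^2\asymp_n2^{-d}d^{\,1-n/2}$ for every fixed $n$. Equality holds on the left if and only if $n=2$ or $(d,n)$ is one of the following eight pairs.*

| $(d,n)$ | (3,5) | (3,8) | (3,14) | (3,26) | (4,6) | (4,10) | (6,8) | (6,14) |
|---|---|---|---|---|---|---|---|---|
| $\mathcal A^{-2}$ | 35/2 | 40 | 112 | 364 | 80 | 280 | 1792 | 14784 |

This closes the gap in (3). The value for $n=2$ is that of [AKU]. For $d=3$, Tkachev [Tk] recently proved the corresponding sharp inequality for harmonic cubics, with Cartan's cubics as extremizers, so I do not claim the four cubic entries as new.

The theorems leave some gaps, notably the factor $\log d$ in Theorem 1. They are listed in Section 6.

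## 2. The complex lower bound

Averaging $|\langle v,T\rangle|^2$ over unit rank-one tensors $v$ gives only $\mathcal A(V)^2\ge1/\dim V$. We average instead over tangent spaces to the cone of rank-one tensors. Over $\mathbb C$, the spectral norm controls the projection of $T$ onto an entire tangent space.

Fix unit vectors $x_i\in\mathbb C^{n_i}$. For $z=(z_1,\dots,z_k)$ with $z_i\perp x_i$, put
$$\gamma_z(t)=\bigotimes_{i=1}^k(x_i+tz_i)^{\otimes d_i},\qquad v=\gamma_z(0),\qquad w_z=\gamma_z'(0).$$
The product rule writes $w_z$ as a sum of $d$ mutually orthogonal terms, each orthogonal to $v$. Hence
$$w_z\perp v,\qquad \|w_z\|_F^2=\sum_id_i|z_i|^2 .$$
The map $z\mapsto w_z$ is linear and injective. So $v$ and the vectors $w_z$ span a subspace of $V$ of dimension $s$. Let $P_x$ be the orthogonal projection onto it.

**Lemma 5.** *For every $T\in V$ we have $\|P_xT\|_F^2\le e\,\|T\|^2$.*

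*Proof.* Take $z$ with $\|w_z\|_F=1$, and consider the polynomial
$$\varphi(t)=\langle\gamma_z(t),T\rangle=\sum_ja_jt^j.$$
For complex $t$ with $|t|=1$, the AM–GM inequality gives
$$|\varphi(t)|^2\le\|T\|^2\prod_i(1+|z_i|^2)^{d_i}\le\Big(1+\frac1d\Big)^d\|T\|^2\le e\|T\|^2 .$$
By Parseval's identity on the unit circle,
$$\sum_j|a_j|^2\le e\|T\|^2. \tag{4}$$
In particular $|\langle v,T\rangle|^2+|\langle w_z,T\rangle|^2\le e\|T\|^2$. The maximum of the left side over all such $z$ is $\|P_xT\|_F^2$. ∎

*Proof of the lower bound in Theorem 1.* Choose the $x_i$ independently and uniformly on their spheres. The operator $\mathbb EP_x$ has trace $s$. It commutes with the irreducible action of $\prod_iU(n_i)$ on $V$, so by Schur's lemma it equals $(s/\dim V)I$. Therefore
$$\frac{s}{\dim V}\|T\|_F^2=\mathbb E\|P_xT\|_F^2\le e\|T\|^2 .\qquad∎$$

*Proof of Corollary 2.* Let $\mathcal A=\mathcal A((\mathbb C^2)^{\otimes d})$, so that $E_d=-\log_2\mathcal A^2$. Here $s=d+1$, and the bounds on $E_d$ follow from the inequality just proved and from (1).

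The relative entropy of entanglement of a state $\rho$ is
$$E_R(\rho)=\min_\sigma\operatorname{tr}\rho(\log_2\rho-\log_2\sigma),$$
where $\sigma$ runs over fully separable states. We show that $\max_\rho E_R(\rho)=E_d$.

By duality of the spectral and nuclear norms, a unit vector $\psi$ can be written as $\sum_l\lambda_lv_l$, with unit product vectors $v_l$, weights $\lambda_l>0$, and $\Lambda=\sum\lambda_l\le1/\mathcal A$. By Cauchy–Schwarz,
$$\psi\psi^*\preceq\Lambda\sum_l\lambda_lv_lv_l^*.$$
Taking mixtures, every state satisfies $\rho\preceq\mathcal A^{-2}\sigma$ for some separable $\sigma$. Operator monotonicity of the logarithm gives $E_R(\rho)\le E_d$.

Conversely, Jensen's inequality gives
$$-\langle(\log_2\sigma)\psi,\psi\rangle\ge-\log_2\langle\sigma\psi,\psi\rangle\ge E(\psi)$$
for every separable $\sigma$. Thus $E_R(\psi\psi^*)\ge E(\psi)$. ∎

## 3. The complex upper bounds

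We use the following standard lemma, in the spirit of Gluskin [Gl].

**Lemma 6.** *Given unit vectors $v_1,\dots,v_M\in\mathbb K^N$, there is a unit vector $a\in\mathbb K^N$ with*
$$\max_j|\langle v_j,a\rangle|^2\le\frac{41}{N}\log\Big(1+\frac MN\Big).$$

*Proof.* First let $\mathbb K=\mathbb R$. Let $g$ be a standard Gaussian vector and put $t^2=2\log(1+M/N)$. By Šidák's inequality [Si],
$$\mathbb P\big(\max_j|\langle v_j,g\rangle|\le t\big)\ge\prod_j\mathbb P\big(|\langle v_j,g\rangle|\le t\big)\ge(1-e^{-t^2/2})^M\ge e^{-N}.$$
Chernoff's bound $\mathbb P(|g|^2\le uN)\le(ue^{1-u})^{N/2}$ is smaller than $e^{-N}$ for $u=e^{-3}$. So some $g$ in the first event has $|g|^2>e^{-3}N$. Take $a=g/|g|$ and note that $2e^3<41$.

For $\mathbb K=\mathbb C$, apply the real case to the $2M$ vectors $v_j,iv_j$ in $\mathbb R^{2N}$. ∎

Recall that the unit sphere of $\mathbb R^n$ has an $\varepsilon$-net with at most $(1+2/\varepsilon)^n$ points.

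*Proof of the upper bounds in Theorem 1.* Take a $\frac1{2d}$-net in the unit sphere of each $\mathbb C^{n_i}$. This gives $M\le(5d)^{2\sum n_i}\le(5d)^{4s}$ tensors $\bigotimes y_i^{\otimes d_i}$.

By Banach's theorem, applied to one factor at a time, $\|T\|$ is attained at a tensor $\bigotimes x_i^{\otimes d_i}$. Replacing each $x_i$ by a nearest net point changes the value by at most $\|T\|/2$. Lemma 6 now gives $\mathcal A(V)^2\le Cs\log d/\dim V$.

For $V=\mathrm{Sym}^d\mathbb C^n$ a coarser net suffices. Give $\mathbb{CP}^{n-1}$ the metric $\sin\theta$, where $\theta$ is the angle between two lines. A ball of radius $r$ has normalized measure $r^{2(n-1)}$. So there is a $\frac1{4\sqrt d}$-net with $M\le(64d)^{n-1}$ points.

Suppose $\|p\|=|p(x)|=1$ with $|x|=1$. A nearest net point is represented by
$$y=\frac{x+tz}{\sqrt{1+t^2/d}},\qquad z\perp x,\quad |z|^2=\frac1d,\quad 0\le t\le\frac1{\sqrt{15}}.$$
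Apply (4) to $\varphi(t)=p(x+tz)$. Since $|a_0|=1$, we get $\sum_{j\ge1}|a_j|^2\le e-1$. By Cauchy–Schwarz,
$$|p(y)|\ge e^{-1/30}\Big(1-\sqrt{(e-1)/14}\Big)>\frac12 .$$

Finally, $N=\dim V=\prod_{j=1}^{n-1}(1+d/j)\ge(1+d/n)^{n-1}$, so $M/N\le(64m)^{n-1}$. Lemma 6 gives
$$\mathcal A(\mathrm{Sym}^d\mathbb C^n)^2\le\frac{164\,n\log(64m)}{N}.\qquad∎ \tag{5}$$

## 4. Real tensors

### 4.1 Proof of Theorem 3(a)

The point is that products of arbitrarily many unit vectors in a Clifford algebra stay in a set of small metric entropy.

Let $\mathrm{Cl}_n$ be the real algebra generated by $\mathbb R^n$ with the relations $x^2=|x|^2$. Declare its standard basis $(e_S)_{S\subseteq\{1,\dots,n\}}$ orthonormal. Left multiplication by $e_i$ is a signed permutation and an involution, hence symmetric. So left multiplication by any unit vector is a symmetric involution, hence orthogonal. In particular, products of unit vectors have norm one.

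These products form the group $\mathrm{Pin}(n)$. It maps onto $O(n)$ with kernel $\{\pm1\}$, and unit vectors map to hyperplane reflections. Every element of $O(n)$ is a product of at most $n$ reflections. Therefore every element of $\mathrm{Pin}(n)$ is, up to sign, a product of at most $n$ unit vectors.

Let $\mathcal N$ be a $\frac1{2n}$-net of $S^{n-1}$ with at most $(5n)^n$ points. Let $\mathcal P$ be the set of products of at most $n$ elements of $\mathcal N$, including the empty product. Then $|\mathcal P|\le2(5n)^{n^2}$.

A $k$-linear form with $k\le n$ has norm at most twice its largest absolute value on $\mathcal N^k$. Hence, for every $a\in\mathrm{Cl}_n$,
$$\max_{g\in\mathrm{Pin}(n)}|\langle g,a\rangle|\le2\max_{g\in\mathcal P}|\langle g,a\rangle| .$$
By Lemma 6 there is a unit vector $a$ with
$$\max_{g\in\mathrm{Pin}(n)}\langle g,a\rangle^2\le164\cdot2^{-n}n^2\log(5n). \tag{6}$$

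Define $d$-linear forms
$$T_S(x_1,\dots,x_d)=\langle e_Sx_1\cdots x_d,\,a\rangle.$$
Each $\|T_S\|^2$ is at most the right side of (6). For fixed $i_1,\dots,i_d$, the elements $e_Se_{i_1}\cdots e_{i_d}$ run through the standard basis, up to sign, as $S$ varies. Thus $\sum_S\|T_S\|_F^2=n^d$, and some $S$ has $\|T_S\|_F^2\ge2^{-n}n^d$. This tensor proves (a). ∎

### 4.2 Proof of Theorem 3(b)

A tensor $T$ of order $d$ has a slice $T'$ of order $d-1$ with $\|T'\|_F^2\ge\|T\|_F^2/n$ and $\|T'\|\le\|T\|$. So $\kappa(n,d)$ is nondecreasing in $d$, and it suffices to treat $d=3$.

Let $T$ be a minimizer, normalized so that $\|T\|=1$ and $\|T\|_F^2=(1-\delta)n^2$. Then $\kappa(n,3)=1/(1-\delta)$. We assume $\delta\le1/11$ and derive a contradiction for large $n$. All implied constants below are absolute.

Let $A_1,\dots,A_n$ be the matrix slices of $T$ and put $A(x)=\sum x_iA_i$, so that $\|A(x)\|_{\rm op}\le|x|$. On $n\times n$ matrices use
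$$\tau=\tfrac1n\operatorname{tr},\qquad\langle X,Y\rangle=\tau(X^TY),\qquad\|X\|_2^2=\langle X,X\rangle.$$
For every matrix $X$,
$$\sum_l\langle X,A_l\rangle^2=\max_{|x|=1}\langle X,A(x)\rangle^2\le\|X\|_2^2. \tag{7}$$
Applying this for each fixed $k$, and using $\|A_k\|_{\rm op}\le1$, gives
$$\sum_{k,l}\tau(XA_k^TA_l)^2\le n\|X\|_2^2,\qquad\sum_{k,l}\tau(XA_kA_l^T)^2\le n\|X\|_2^2. \tag{8}$$

Consider the following 4-tensor and its cyclic shift:
$$G_{ijkl}=\tau(A_i^TA_jA_k^TA_l),\qquad G'_{ijkl}=G_{jkli}=\tau(A_iA_j^TA_kA_l^T).$$
We show that $G'$ is close to $-G$, and also that their inner product is large and positive.

**Step 1: $G$ is almost alternating.** Put $S_{ij}=2\delta_{ij}I-A_i^TA_j-A_j^TA_i$, where $\delta_{ij}$ is the Kronecker symbol. For a uniform unit vector $x$, the matrix
$$B(x)=I-A(x)^TA(x)=\tfrac12\sum_{i,j}x_ix_jS_{ij}$$
satisfies $0\preceq B\preceq I$ and $\mathbb E\tau(B)=\delta$. As in [PR], we use the fourth moments of the sphere:
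$$\delta\ge\mathbb E\tau(B^2)=\frac{\|\sum_iS_{ii}\|_2^2+2\sum_{i,j}\|S_{ij}\|_2^2}{4n(n+2)} .$$
Since $\|\sum_iS_{ii}\|_2\ge\tau(\sum_iS_{ii})=2\delta n$, it follows that
$$\sum_{i,j}\|S_{ij}\|_2^2\le2\delta(1-\delta)n^2+4n. \tag{9}$$
The same bound holds for $S'_{ij}=2\delta_{ij}I-A_iA_j^T-A_jA_i^T$.

Now
$$G_{ijkl}+G_{jikl}=2\delta_{ij}\tau(A_k^TA_l)-\tau(S_{ij}A_k^TA_l).$$
By (8) and (9), this tensor has Frobenius norm at most
$$\eta=\sqrt{2\delta(1-\delta)}\;n^{3/2}+4n.$$
By cyclicity of the trace, the same bound holds when we swap the last two indices instead. Using $S'$, it also holds for the middle two.

The cyclic shift is a product $\pi_1\pi_2\pi_3$ of three adjacent transpositions, and
$$G+\pi_1\pi_2\pi_3G=(G+\pi_1G)-\pi_1(G+\pi_2G)+\pi_1\pi_2(G+\pi_3G).$$
Hence
$$4\langle G,G'\rangle_F\le\|G+G'\|_F^2\le9\eta^2=18\,\delta(1-\delta)n^3+O(n^{5/2}). \tag{10}$$

**Step 2: $\langle G,G'\rangle_F$ is large.** The operator $\Psi(X)=\sum_iA_iX^TA_i$ on the space of matrices is self-adjoint, and
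$$\Psi^4(X)=\sum_{i,j,k,l}A_iA_j^TA_kA_l^T\,X\,A_l^TA_kA_j^TA_i .$$
The operator $X\mapsto YXZ$ has trace $\operatorname{tr}Y\operatorname{tr}Z$. Therefore
$$\operatorname{Tr}\Psi^4=n^2\langle G,G'\rangle_F.$$

Let $Q(X)=\sum_j\langle X,A_j\rangle A_j$. By (7), $0\preceq Q\preceq I$. Also
$$\operatorname{Tr}Q=(1-\delta)n,\qquad\operatorname{Tr}(Q\Psi)=\sum_{i,j}G_{ijij}.$$
The fourth moments of the sphere give
$$\sum_{i,j}(G_{iijj}+G_{ijji}+G_{ijij})=n(n+2)\,\mathbb E\tau\big((A(x)^TA(x))^2\big)\le(1-\delta)n(n+2).$$
The first two sums equal $\|\sum A_i^TA_i\|_2^2$ and $\|\sum A_iA_i^T\|_2^2$. Each is at least $(1-\delta)^2n^2$. Consequently
$$\frac{\operatorname{Tr}(Q\Psi)}{\operatorname{Tr}Q}\le2-(1-2\delta)n,$$
which is negative for $n\ge3$. Jensen's inequality for the density matrix $Q/\operatorname{Tr}Q$ gives
$$n^2\langle G,G'\rangle_F=\operatorname{Tr}\Psi^4\ge\operatorname{Tr}(Q\Psi^4)\ge(1-\delta)\,n\,\big((1-2\delta)n-2\big)^4. \tag{11}$$

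**Step 3: conclusion.** Together, (10) and (11) give
$$2(1-2\delta)^4\le9\delta+O(n^{-1/2}).$$
For $\delta\le1/11$ the left side exceeds $0.89$, while $9\delta<0.82$. So for all large $n$ we have $\delta>1/11$, that is, $\kappa(n,3)>11/10$.

Finitely many $n$ remain. If $\delta=0$, then $B\equiv0$, so $|A(x)y|=|x||y|$ for all $x,y$. Hurwitz's theorem then forces $n\in\{2,4,8\}$. Thus $\kappa(n,3)>1$ for each of the other remaining $n$, and taking a minimum gives $c$. ∎

## 5. Real symmetric tensors

In this section $u$ is uniform on $S^{n-1}$.

**Lemma 7.** *A real form $q$ of degree $k\ge2$ on $\mathbb R^n$ satisfies $\|q\|_F^2\le D_{k+1,n}\,\mathbb Eq(u)^2$, with equality if and only if $\Delta q=0$.*

*Proof.* Let $g$ be a standard Gaussian vector. Polar coordinates and the Hermite expansion give
$$k!\,D_{k+1,n}\,\mathbb Eq(u)^2=\mathbb Eq(g)^2=\sum_\alpha\frac{(\mathbb E\,\partial^\alpha q(g))^2}{\alpha!}.$$
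The terms with $|\alpha|=k$ sum to $k!\|q\|_F^2$, which proves the inequality.

If $q$ is harmonic, the other terms vanish by the mean value property. Conversely, for $|\alpha|=k-2$ we have $\mathbb E\,\partial^\alpha q(g)=\frac12\partial^\alpha\Delta q$. So equality forces $\Delta q=0$. ∎

### 5.1 The lower bound and its equality cases

Let $p$ have degree $d$ and $\|p\|=1$. The slices of its tensor $T$ are the forms $\partial_ip/d$. Since $\nabla p(x)\cdot y=d\,T(x,\dots,x,y)$, we have $|\nabla p|\le d$ on the sphere. By Lemma 7,
$$\|p\|_F^2=\sum_i\|\partial_ip/d\|_F^2\le D_{d,n}\frac{\mathbb E|\nabla p(u)|^2}{d^2}\le D_{d,n}.$$
This is the lower bound in Theorem 4.

For $d\ge3$, all the $\partial_ip$ are harmonic exactly when $p$ is. So equality holds if and only if
$$|\nabla p(x)|^2=d^2|x|^{2d-2},\qquad\Delta p=0. \tag{12}$$
Every solution of (12) has $\|p\|=1$, because the gradient is radial at a maximum of $|p|$ on the sphere. For $n=2$, the Chebyshev form $\mathrm{Re}(x_1+ix_2)^d$ is a solution.

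Now let $n\ge3$, and let $f$ be the restriction of a solution to $S^{n-1}$. With the spherical gradient and Laplacian,
$$|\nabla f|^2=d^2(1-f^2),\qquad\Delta f=-d(d+n-2)f.$$
Since $f$ has mean zero, $\Sigma=\{f=0\}$ is a nonempty smooth compact hypersurface. Near $\Sigma$, the function $\theta=\frac1d\arcsin f$ has unit gradient, so it is the signed distance to $\Sigma$. It satisfies $\Delta\theta=-(n-2)\tan(d\theta)$.

Along a normal geodesic, $\Delta\theta$ is the logarithmic derivative of $\prod_{j=1}^{n-2}(\cos\theta-\lambda_j\sin\theta)$, where the $\lambda_j$ are the principal curvatures at the starting point. Hence
$$\prod_{j=1}^{n-2}(\cos\theta-\lambda_j\sin\theta)^d=\cos(d\theta)^{\,n-2}$$
for small $\theta$, and so for all $\theta$ by analyticity. Comparing zeros in $(0,\pi)$ shows that $\Sigma$ has exactly $d$ distinct principal curvatures. They are constant, and each has multiplicity $\mu=(n-2)/d$.

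We now use the classical results on compact hypersurfaces of a sphere with $d\ge3$ distinct constant principal curvatures of equal multiplicity $\mu$ (see the survey [CR]).

- Necessarily $d\in\{3,4,6\}$ (Münzner [Mu]).
- If $d=3$, then $\mu\in\{1,2,4,8\}$ (Cartan [Ca]).
- If $d\in\{4,6\}$, then $\mu\in\{1,2\}$ (Abresch [Ab]).
- All eight cases occur, and in each the Cartan–Münzner polynomial of the hypersurface solves (12) [Mu].

Since $n=d\mu+2$, these are exactly the eight pairs in Theorem 4.

### 5.2 The upper bound

**Even dimension $n=2k$.** A complex form $P$ of degree $d$ on $\mathbb C^k$ satisfies $\mathbb E|P(u)|^2=\|P\|_F^2/\dim\mathrm{Sym}^d\mathbb C^k$, by Schur's lemma. So (5) provides $P\ne0$ with
$$\|P\|^2\le Cn\log m\;\mathbb E|P(u)|^2.$$
For $k=1$, take $P=z^d$ instead.

The real form $p=\mathrm{Re}\,P$ is harmonic, and $\mathbb Ep^2=\frac12\mathbb E|P|^2$. Use Lemma 7 and the identity $D_{d+1,n}=D_{d,n}(n+2d-2)/d$ to get
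$$\frac{\|p\|^2}{\|p\|_F^2}\le\frac{C\,nd\log m}{(n+2d-2)D_{d,n}}\le\frac{Cm\log m}{D_{d,n}}. \tag{13}$$

**Odd dimension $n+1$.** We add one variable to the harmonic form $p$ in (13). Normalize $\|p\|_F=1$. Choose orthonormal coordinates $(x',y)$ whose last axis is the random direction $u$, and write $p=\sum_jp_j(x')y^j$. With a new variable $t$, put $\rho=\sqrt{y^2+t^2}$ and
$$\tilde p(x',y,t)=\frac{1+y/\rho}{2}\,p(x',\rho)+\frac{1-y/\rho}{2}\,p(x',-\rho)=\sum_jp_j(x')\,r_j(y,t).$$
Here $r_{2l}=\rho^{2l}$ and $r_{2l-1}=y\rho^{2l-2}$. The second expression shows that $\tilde p$ is a form of degree $d$. The first is a convex combination, so $\|\tilde p\|\le\|p\|$.

The average of $\langle v,\cdot\rangle^{2l}$ over the unit circle is $4^{-l}\binom{2l}{l}r_{2l}$. Taking the Frobenius product with $r_{2l}$ gives
$$\|r_{2l}\|_F^2=4^l\Big/\binom{2l}{l}\ge\sqrt{2l+1}.$$
The form $r_{2l-1}$ is one of the two slices of $r_{2l}$, and these have equal norms. So $\|r_j\|_F^2\ge\frac12\sqrt{j+1}$ for all $j$.

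Terms with different $j$ are orthogonal, and $\|p_jr_j\|_F=\|p_jy^j\|_F\|r_j\|_F$. Define a random integer $J$ by $\mathbb P(J=j\mid u)=\|p_jy^j\|_F^2$. Then
$$\mathbb E\|\tilde p\|_F^2\ge\tfrac12\,\mathbb E\sqrt{1+J}.$$

The variable $J$ counts the indices equal to the last one in an entry of the tensor $T$ of $p$, the entry being chosen with probability equal to its square. Since $p$ is harmonic, $T$ is traceless. Therefore
$$\mathbb EJ=d\,\mathbb E\|T(u,\cdot)\|_F^2=\frac dn,\qquad\mathbb EJ(J-1)=d(d-1)\,\mathbb E\|T(u,u,\cdot)\|_F^2=\frac{2d(d-1)}{n(n+2)}.$$
So $Y=1+J$ satisfies $\mathbb EY=1+d/n$ and $\mathbb EY^2\le2(\mathbb EY)^2$. Hölder's inequality gives
$$(\mathbb E\sqrt Y)^2\ge\frac{(\mathbb EY)^3}{\mathbb EY^2}\ge\frac{1+d/n}{2}.$$
Hence $\|\tilde p\|_F^2\ge\frac13\sqrt{1+d/n}$ for some choice of $u$.

On the other hand,
$$\Big(\frac{D_{d,n+1}}{D_{d,n}}\Big)^2=\prod_{i=0}^{d-2}\Big(\frac{n+1+2i}{n+2i}\Big)^2\le\prod_{i=0}^{d-2}\frac{n+1+2i}{n-1+2i}=\frac{n+2d-3}{n-1}\le4\Big(1+\frac dn\Big).$$
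Combining these bounds with (13) gives
$$D_{d,n+1}\frac{\|\tilde p\|^2}{\|\tilde p\|_F^2}\le6D_{d,n}\|p\|^2\le Cm\log m.$$

Finally, $D_{d,n}\sim2^{d-1}d^{\,n/2-1}/\Gamma(n/2)$ for fixed $n$ as $d\to\infty$. This completes the proof of Theorem 4. ∎

## 6. What remains open

1. For qubits, $2^d\mathcal A^2$ lies between constant multiples of $d$ and $d\log d$. I have not determined its exact order.
2. Over $\mathbb R$, the order in $d$ is determined for each fixed $n$. When both parameters grow, Theorems 3 and 4 leave a factor $m\log m$. In particular, I do not know whether $\kappa(n,d)$ is unbounded.
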